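\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\RS}{\operatorname{RS}}
\newcommand{\Enc}{\operatorname{Enc}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Init}{\operatorname{Init}}
\newcommand{\Term}{\operatorname{Term}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lin}{\lambda_{\mathrm{in}}}
\newcommand{\lout}{\lambda_{\mathrm{out}}}
\newcommand{\Kin}{K_{\mathrm{in}}}
\newcommand{\Kout}{K_{\mathrm{out}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\title{Classical Adversarial Fault-Tolerance by Averaging}
\author{Claude}
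\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Anshu, Breuckmann, Golowich, Nguyen, and Vazirani (FOCS'26) that classical circuits can be protected from an adversary who corrupts an almost-linear number of bits per timestep. Our circuit repeats one operation, which processes a tensor codeword along each axis in turn. One averaging inequality shows that this operation corrects errors, that it detects them, and that the code is locally testable. We recover all parameters of the original theorem, and hence its PCPs with polylogarithmic query complexity. We also improve the losses for error correction from $2^{O((\log N)^{2/3})}$ to $2^{O(\sqrt{\log N})}$.
\end{abstract}

\tableofcontents

\section{Introduction}

The PCP theorem \cite{AS98,ALMSS98} says that a computation can be written down so that its correctness survives, and can be checked despite, corruptions of many bits. Anshu, Breuckmann, Golowich, Nguyen, and Vazirani \cite{ABGNV26} showed that a computation can also be \emph{carried out} under comparable noise. They compile any circuit into one on $N$ bits that withstands $N^{1-o(1)}$ adversarial errors per timestep, and $N/\operatorname{polylog}N$ errors if it only has to notice that something went wrong. From the second scheme they derive PCPs, along a route proposed in \cite{ABN24} with the quantum PCP conjecture in mind.

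In this paper we give a simpler proof of their theorem, at full strength. Besides polynomial interpolation, we use two textbook results: K\H{o}nig's edge-coloring theorem and, for error correction only, the Welch--Berlekamp decoder. In particular, we do not assume any local testability theorem.

We describe the model in Section~\ref{sec:background}, the result in Section~\ref{sec:result}, and the proof in Section~\ref{sec:overview}. Sections~\ref{sec:prior} and~\ref{sec:priorpcp} discuss earlier work.

\subsection{Background on Fault-Tolerance and Fault-Detection}
\label{sec:background}

Circuits act on \emph{dits}, which are elements of a fixed finite field, using gates on at most three dits. A \emph{logical} circuit is to be simulated by a \emph{physical} one, whose input and output are encoded in linear codes that do not depend on the logical gates. The adversary corrupts fewer than $\lin$ input dits, and fewer than $\lambda$ dits after every timestep. The physical circuit is \emph{fault-tolerant} if its output always has fewer than $\lout$ errors. A \emph{fault-detecting} circuit may instead raise an alarm, by making at least $\lambda$ designated dits nonzero in some timestep. It is \emph{mending} if even on an arbitrary input, it either raises the alarm or nearly outputs the encoded result of some logical input. Formal definitions are in Section~\ref{sec:prelim}.

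\subsection{Main Result}
\label{sec:result}

\begin{theorem}[Informal statement of Theorem~\ref{thm:main}]
\label{thm:informal}
Fix a finite field and $0<\epsilon\le1$. A logical circuit on a large set $\bar N$ of dits, using time $\bar T$, can be compiled into each of the following circuits on $N$ dits, with $\lin\ge\lout\ge\lambda$.
\begin{enumerate}
\item A mending fault-detecting circuit with $N\le|\bar N|^{1+\epsilon}$, time $\bar T(\log N)^{O(1/\epsilon)}$, and $\lambda\ge N/(\log N)^{O(1/\epsilon)}$.
\item A fault-tolerant circuit with $N\le|\bar N|\,2^{O(\sqrt{\log N})}$, time $\bar T\,2^{O(\sqrt{\log N})}$, and $\lambda\ge N/2^{O(\sqrt{\log N})}$.
\end{enumerate}
\end{theorem}

With $(\log N)^{2/3}$ in place of $\sqrt{\log N}$, this is \cite[Theorem~1.1]{ABGNV26}. Theorem~\ref{thm:main} also gives every explicit bound of the formal version, \cite[Theorem~5.1]{ABGNV26}.

\subsection{Scheme via Sweeps}
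\label{sec:overview}

As in \cite{ABGNV26}, the data fill a cube of side $k$ and dimension $u$, and we store their low-degree extension to a cube of side $n$. A \emph{sweep} has $u$ rounds, one for each axis. In a round, every line parallel to that axis is checked or decoded, and is then re-encoded from its first $k$ symbols. In the first round we may apply a quadratic map to those symbols. This triples the degree in the other variables, and the remaining rounds bring it back down. Any logical timestep can be performed by $O(u)$ sweeps.

For the analysis, call a line \emph{spoiled} if a fault hits it or its check fails. Any other line comes out right unless a $\tau$-fraction of its symbols went in wrong. Here $\tau$ is essentially the relative distance of the line code if we check, and half of that if we decode. So the indicator functions $e_{i-1},e_i$ of the errors before and after round $i$ satisfy
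\[
e_i\ \le\ \tau^{-1}\cdot(\text{average of $e_{i-1}$ along axis $i$})+(\text{indicator of the spoiled lines}).
\]
This bound is linear, and averaging along all axes turns any function into a constant. After a sweep, the old errors therefore contribute only a constant, which is at most $1/2$ if they were sparse. Since $e_u$ is $0$ or $1$, each remaining error must be charged to spoiled lines, and Markov's inequality bounds their number. The loss is $\tau^{-u}$, which is at most $2$ when we check and $n=6uk$.

No protection is needed between the rounds of a sweep. The same inequality, applied to an error set that does not move, is also the step that closes a short inductive proof of local testability. That gives the mending property.

\subsection{Comparison to Prior Fault-Tolerance Schemes}
\label{sec:prior}

Reliable computation with noisy gates goes back to von Neumann \cite{vN56}. Spielman \cite{Spi96} computed on bivariate Reed--Solomon codewords, correcting errors and reducing degrees along rows and columns; degree reduction by re-encoding is also used in \cite{BGW88,She92}. G\'al and Szegedy \cite{GS95} connected adversarial faults to PCPs. Romashchenko \cite{Rom06} handled a constant fraction of adversarial faults, at an exponential cost in space.

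The closest work is \cite{ABGNV26}. We take from it the model, the codes, and the idea of working along one of many axes at a time. Its proof has separate gadgets for detection, correction, code switching, and transversal gates. Errors are detected or corrected in all directions around each single-axis switch, and thresholds are tracked through composition lemmas. Detection rests on Viderman's testability theorem \cite{Vid15}, and correction on a closure bound of Kalachev and Panteleev \cite{KP25}. Further passes compile the circuit to transversal form using a sorting network, and reduce the alphabet.

Here the sweep replaces all four kinds of gadget, and Lemma~\ref{lem:avg} does the work of both imported theorems. The closure bound loses a factor $2^{O(u^2)}$ where ours loses $2^{O(u)}$, which explains the better exponent. Because each line may apply its own quadratic map, routing needs only the classical network of Bene\v{s} \cite{Ben65}. Because the analysis treats the circuit on a line as a black box, that circuit can be built over the small alphabet from the start.

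For quantum circuits, Breuckmann, Golowich, and Vazirani \cite{BGV26} tolerate a $2^{-O(\sqrt{\log N})}$ fraction of errors with polynomial space overhead. Gay and Granha Jeronimo \cite{GJ26b} tolerate a constant fraction with a sequential simulation. Both are given noiseless classical computation for free, whereas in our setting the decoder is itself under attack.

\subsection{Application to PCPs and Comparison to Prior Tests}
\label{sec:priorpcp}

Section~\ref{sec:pcp} recalls how \cite{ABGNV26} deduce PCPs of length $s^{1+\epsilon}$, with $(\log s)^{O(1/\epsilon)}$ queries, for circuits of size $s$. We claim no novelty for that reduction, and much stronger PCPs are known; see \cite{ABSSW26,GJ26a} for two recent constructions.

The local testability of tensor codes is also known \cite{BS06,Vid15}. Our proof of the case we need follows the pattern of the multilinearity tests of \cite{BFL91,FGLSS96}: interpolate through a few good slices to get a rough approximation, then show that it is a good one. The second step is where we reuse Lemma~\ref{lem:avg}.

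\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}
\label{sec:notation}

Logarithms are to base $2$. Fix a prime power $r$. Through Section~\ref{sec:scheme}, $u,k,n$ are positive integers with
\begin{equation}
\label{eq:params}
u\le k,\qquad 3\mid k,\qquad n\ge6k,\qquad n\ge n_0(r),
\end{equation}
where $n_0(r)$ is a sufficiently large constant. Put $M=n^u$, $\kappa=\lceil\log_rn\rceil$ and $q=r^\kappa$, so that $n\le q<rn$. Fix sets $H\subseteq S\subseteq\F_q$ with $|H|=k$ and $|S|=n$. A \emph{dit} is an element of $\F_r$. A \emph{symbol} is an element of $\F_q$, stored as $\kappa$ dits using a fixed basis.

An \emph{$i$-line} of $S^u$ or $H^u$ is obtained by fixing all coordinates except the $i$th. For $E\subseteq S^u$, let $\mu(E)=|E|/n^u$. For arrays $y,y':S^u\to\F_q$, let $\dist(y,y')=\mu(\{y\ne y'\})$.

\subsection{Reed--Solomon and Tensor Codes}

Let $\RS_D\subseteq\F_q^S$ be the code of evaluations of polynomials of degree $<D$. It has distance $n-D+1$. Let $\Ext:\F_q^H\to\RS_k$ be interpolation. The tensor code $\RS_k^{\otimes u}$ consists of the evaluations on $S^u$ of polynomials of degree $<k$ in each variable, and has distance $(n-k+1)^u$. Every $x\in\F_q^{H^u}$ extends to a unique $\hat x\in\RS_k^{\otimes u}$, and every codeword arises this way.

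\begin{fact}[Welch--Berlekamp \cite{WB86}; see \cite{GRS}]
\label{fact:decode}
For $D\le n$, there is an explicit straight-line program over $\F_q$ with $O(n^3\log q)$ additions and multiplications that outputs $c\in\RS_D$ when given any word that differs from $c$ in at most $(n-D)/2$ positions.
\end{fact}

The algorithm solves one linear system of size at most $n$ by Gaussian elimination, and divides by a monic polynomial of known degree. To remove its branches, compute zero tests as $a^{q-1}$ and inverses as $a^{q-2}$, and multiply each conditional update by its condition.

\subsection{Gates and Circuits}

We use the gates of \cite{ABGNV26}. The gate $\Init$ activates a dit with value $0$, and $\Term$ discards a dit. The other gates act in place on distinct dits, and have a coefficient $a\in\F_r$:
\[
x\mapsto x+a,\qquad(x,y)\mapsto(x,y+ax),\qquad(x,y,z)\mapsto(x,y,z+axy).
\]
A circuit is a sequence of timesteps. In each, gates act on disjoint sets of dits, and every active dit undergoes a gate, possibly the identity. The dits active at the start and at the end are the input and the output. The \emph{space} is the number of dits, and the \emph{time} is the number of timesteps.

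\subsection{Fault-Tolerance and Fault-Detection}

Let $\lambda>0$. In a \emph{$\lambda$-noisy run}, an adversary overwrites fewer than $\lambda$ active dits after each timestep. The \emph{transcript} lists the input and the values of the active dits after each timestep and its overwrites. Some dits of each timestep may be designated as \emph{detectors}. A run \emph{raises the alarm} if, for some timestep, at least $\lambda$ of its detectors are nonzero in the transcript.

\begin{definition}
\label{def:gadget}
Let $f$ be a function, with linear encodings $\Enc_{\mathrm{in}},\Enc_{\mathrm{out}}$ of its input and output. A circuit is a \emph{fault-detecting gadget} for $f$ with thresholds $(\lin,\lambda,\lout)$ if for every $x$:
\begin{enumerate}
\item[(i)] The noiseless run on $\Enc_{\mathrm{in}}(x)$ outputs $\Enc_{\mathrm{out}}(f(x))$, and all its detectors are zero.
\item[(ii)] If the input differs from $\Enc_{\mathrm{in}}(x)$ in fewer than $\lin$ dits, then every $\lambda$-noisy run raises the alarm or has an output that differs from $\Enc_{\mathrm{out}}(f(x))$ in fewer than $\lout$ dits.
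\end{enumerate}
It is \emph{mending} if moreover:
\begin{enumerate}
\item[(iii)] On any input, every $\lambda$-noisy run raises the alarm or has an output that differs from $\Enc_{\mathrm{out}}(f(x'))$ in fewer than $\lout$ dits, for some $x'$.
\end{enumerate}
A \emph{fault-tolerant gadget} is a fault-detecting gadget without detectors.
\end{definition}

These are the notions in \cite[Theorem~5.1]{ABGNV26}, where $\lambda$ is called both $\lambda_{\mathrm{run}}$ and $\lambda_{\mathrm{det}}$. They are preserved when $\lin$ is lowered or $\lout$ is raised.

\section{Gadgets for Tensor Codes}
\label{sec:gadgets}

In this section we prove the averaging lemma, deduce local testability, and construct sweeps. The first two lemmas hold for every $u\ge1$.

\subsection{Error Propagation}

\begin{lemma}[Averaging]
\label{lem:avg}
Let $0<\tau\le1$ and $E_0,\dots,E_u,B_1,\dots,B_u\subseteq S^u$. Suppose that for each $i\in\{1,\dots,u\}$, the $i$-line through every point of $E_i\setminus B_i$ contains at least $\tau n$ points of $E_{i-1}$. If $\mu(E_0)\le\tau^u/2$, then
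\[
\mu(E_u)\le2\tau^{-u}\sum_{i=1}^u\mu(B_i).
\]
\end{lemma}
\begin{proof}
Let $A_i$ be the operator that averages a real function on $S^u$ over $i$-lines. It is monotone and preserves means, and $A_u\cdots A_1$ maps each function to its mean. By hypothesis, $\one_{E_i}\le\tau^{-1}A_i\one_{E_{i-1}}+\one_{B_i}$ pointwise. Iterating gives
\[
\one_{E_u}\le\tau^{-u}\mu(E_0)+g\le\tfrac12+g,\qquad\text{where}\quad g=\tau^{-u}\sum_{i=1}^uA_u\cdots A_{i+1}\one_{B_i}.
\]
So the nonnegative function $g$ is at least $1/2$ on $E_u$. Its mean is $\tau^{-u}\sum_i\mu(B_i)$, and Markov's inequality finishes the proof.
\end{proof}

\subsection{Local Testability}

For $y:S^u\to\F_q$, let $B_i(y)$ be the union of the $i$-lines on which $y$ is not in $\RS_k$, and let $\beta(y)=\sum_i\mu(B_i(y))$.

\begin{lemma}
\label{lem:test}
Let $0<\tau\le(n-k+1)/n$. If $\beta(y)\le\tau^{2u}/(6k)$, then some $c\in\RS_k^{\otimes u}$ satisfies $\dist(y,c)\le2\tau^{-u}\beta(y)\le\tau^u/2$.
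\end{lemma}
\begin{proof}
Write $\beta=\beta(y)$, and use induction on $u$. If $u=1$, then $\beta<1$ forces $y\in\RS_k$.

Let $u>1$, and consider the slices $y_a=y(\cdot,a)$ for $a\in S$. The average of $\beta(y_a)$ is at most $\beta$, so fewer than $\tau n\le n-k+1$ slices have $\beta(y_a)>\beta/\tau$. Hence there is a set $A$ of $k$ indices $a$ with $\beta(y_a)\le\beta/\tau\le\tau^{2(u-1)}/(6k)$. For each $a\in A$, induction gives $c_a\in\RS_k^{\otimes(u-1)}$ with $\dist(y_a,c_a)\le2\tau^{-u}\beta$. Interpolate in the last variable to get $c\in\RS_k^{\otimes u}$ with $c(\cdot,a)=c_a$ for $a\in A$. On a $u$-line where $y$ is in $\RS_k$ and agrees with $c$ at the $k$ positions in $A$, we have $y=c$. Therefore
\[
\dist(y,c)\le\beta+2k\tau^{-u}\beta\le3k\tau^{-u}\beta\le\tau^u/2.
\]

Now apply Lemma~\ref{lem:avg} with $E_0=\dots=E_u=\{y\ne c\}$ and $B_i=B_i(y)$. Its hypothesis holds because on the $i$-line through a point of $E_i\setminus B_i$, the arrays $y$ and $c$ are distinct codewords of $\RS_k$. We get $\dist(y,c)\le2\tau^{-u}\beta$.
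\end{proof}

\subsection{Line Gadgets}

Call a map between tuples of symbols \emph{quadratic} if each output is a linear combination of the monomials $1$, $v_a$, and $v_av_b$ $(a\ne b)$ in the input $v$.

\begin{lemma}
\label{lem:line}
For every quadratic $Q:\F_q^H\to\F_q^H$, there are the following circuits over $\F_r$. Each uses time exactly $n^4$, and replaces a word $v\in\F_q^S$ by another word in the same dits.
\begin{enumerate}
\item (Checking) For $D\in\{k,3k\}$, a circuit with space at most $2\kappa n$ that outputs $\Ext(Q(v|_H))$. Its detectors lie in one timestep, which does not depend on $Q$, and they all vanish if and only if $v\in\RS_D$.
\item (Decoding) A circuit with space at most $n^5$ that outputs $\Ext(Q(c|_H))$ whenever $v$ differs from some $c\in\RS_{3k}$ in at most $(n-3k)/2$ positions.
\end{enumerate}
\end{lemma}
\begin{proof}
For distinct symbols $x,y,z$ and a constant $a\in\F_q$, adding $a$, $ax$, or $axy$ to $z$ takes at most $\kappa^3$ gates, since multiplication in $\F_q$ is $\F_r$-bilinear. We apply one gate per timestep.

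For the first circuit, compute the syndrome of $v$ for $\RS_D$ into $n-D$ new symbols. Their dits, at this moment, are the detectors. Compute $Q(v|_H)$ into $k$ new symbols. Reset the input dits with $\Term$ and $\Init$, write $\Ext(Q(v|_H))$ into them, and discard the rest. This uses at most $2n$ symbols and $O(n^3\kappa^3)$ gates.

For the second, replace the syndrome computation by the program of Fact~\ref{fact:decode}, and apply $Q$ to $c|_H$. Each intermediate value gets a new symbol, and an operand is copied before it is squared. This uses $O(n^3\kappa^3\log q)$ gates and dits. For $n\ge n_0(r)$ both gate counts are below $n^4$, and we pad with idle timesteps.
\end{proof}

\subsection{Sweep Gadget}

A \emph{layer} is a map $\Lambda:\F_q^{H^u}\to\F_q^{H^u}$ that, for some direction $i$, applies a quadratic map $Q_z$ to each $i$-line $z\in H^{u-1}$. Each coefficient of $Q_z$ is a function of $z\in H^{u-1}$. Extending these functions to codewords of $\RS_k^{\otimes(u-1)}$ defines a quadratic map $Q_z$ for every $z\in S^{u-1}$.

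\begin{definition}
The \emph{sweep} for $\Lambda$ acts on arrays $S^u\to\F_q$ in $u$ \emph{rounds}. The first round applies $v\mapsto\Ext(Q_z(v|_H))$ to each $i$-line $z\in S^{u-1}$. Then, for each other direction $j$ in turn, one round applies $v\mapsto\Ext(v|_H)$ to every $j$-line.
\end{definition}

\begin{lemma}
\label{lem:sweep}
The sweep for $\Lambda$ maps $\hat x$ to $\widehat{\Lambda(x)}$. Before each of its rounds, every line of the array lies in $\RS_{3k}$.
\end{lemma}
\begin{proof}
Say $i=1$, and let $(\ell_h)_{h\in H}$ be the Lagrange basis for $H$. After the first round, the value at $(a,z)$ is
\[
\sum_{h\in H}\ell_h(a)\cdot Q_z\big(\hat x(\cdot,z)|_H\big)_h.
\]
This polynomial agrees with $\Lambda(x)$ on $H^u$ and has degree $<k$ in $a$. It has degree $<3k$ in each coordinate of $z$, because each term of $Q_z$ is a coefficient times at most two values of $\hat x$. The round in direction $j$ replaces a polynomial $g(a_1,\dots,a_u)$ by $\sum_h\ell_h(a_j)\,g|_{a_j=h}$. This makes the degree in $a_j$ less than $k$, raises no other degree, and preserves the values on $H^u$.
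\end{proof}

\section{Fault-Detecting and Fault-Tolerance Schemes}
\label{sec:scheme}

In this section we prove the following theorem, which treats both schemes at once.

\begin{theorem}
\label{thm:scheme}
Assume \eqref{eq:params}, and let $\bar N$ be a set with $3|\bar N|\le k^u$. For $K\subseteq\bar N$ there are injective linear maps $\Enc_K:\F_r^K\to\F_r^{\kappa M}$, whose images have distance at least $(n-k+1)^u$, with the following property. Let $\bar\cR$ be a circuit on $\bar N$ using time $\bar T\ge1$, with input dits $\Kin$ and output dits $\Kout$. With respect to $\Enc_{\Kin}$ and $\Enc_{\Kout}$, the function computed by $\bar\cR$ has
\begin{enumerate}
\item a mending fault-detecting gadget with space at most $2\kappa M$, for $\tau=1-3k/n$, and
\item a fault-tolerant gadget with space at most $n^4M$, for $\tau=(1-3k/n)/2$.
\end{enumerate}
Each uses time at most $n^8\bar T$, is constructible in time polynomial in $M$ and $\bar T$, and has thresholds
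\[
\lin=\frac{\tau^uM}{2},\qquad\text{any }\ 0<\lambda\le\frac{\tau^{2u}M}{n^{10}},\qquad\lout=\tau^{-u}n^7\lambda.
\]
\end{theorem}

\subsection{Logical Circuit Compilation}

We first write $\bar\cR$ as a sequence of layers. We call the points of $H^u$ \emph{cells}, and identify $\bar N$ with a set of cells.

\begin{lemma}[\cite{Ben65}]
\label{lem:route}
Any permutation of the contents of the cells is a composition of $2u-1$ layers that permute contents within lines, in directions $u,\dots,2,1,2,\dots,u$.
\end{lemma}
\begin{proof}
The case $u=1$ is trivial. For $u>1$, form a bipartite multigraph with a copy of the set of $u$-lines on each side. Each item contributes an edge from its current line to the line of its destination. The graph is $k$-regular, so by K\H{o}nig's theorem \cite{Kon16} it splits, in polynomial time, into $k$ perfect matchings. Label them by $H$. The first layer moves each item along its line to the slice $H^{u-1}\times\{a\}$, where $a$ is its label. The items in one slice have distinct destination lines. By induction, $2u-3$ layers, run in all slices at once, bring every item to its destination line. One more layer puts it in place.
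\end{proof}

For mending, we must also cope with codewords whose message is not a valid logical input. Fix any function $\pi:\F_q\to\F_r$ that is the identity on $\F_r$, and apply it to vectors coordinatewise.

\begin{lemma}
\label{lem:compile}
There is a sequence of at most $4u(\bar T+q+1)$ layers that maps every $x\in\F_q^{H^u}$ to the array that holds $\bar\cR(\pi(x|_{\Kin}))$ in $\Kout$ and zero elsewhere.
\end{lemma}
\begin{proof}
A \emph{step} chooses at most $k^u/3$ disjoint groups of at most three cells, applies a quadratic map to each group, and sets all other cells to zero. A step takes at most $4u$ layers: use Lemma~\ref{lem:route} to move each group into a single $1$-line, apply one layer, and move everything back. The groups fit because $3\mid k$.

Write $\pi(X)=\sum_{j<q}a_jX^j$, and pair each input cell with its own spare cell outside $\Kin$. On each pair apply $(v,w)\mapsto(v,a_{q-1})$, then $(v,w)\mapsto(v,vw+a_j)$ for $j=q-2,\dots,0$, and finally $(v,w)\mapsto(w,0)$. These $q+1$ steps leave $\pi(x|_{\Kin})$ in $\Kin$ and zero elsewhere. Now perform each timestep of $\bar\cR$ as one step, with a group for each gate. Inactive dits hold zero, and both $\Init$ and $\Term$ become the zero map.
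\end{proof}

\subsection{Code Family and Physical Circuit}

For $x\in\F_r^K$, let $\Enc_K(x)$ be $\hat x$, written in dits, where $x$ is padded with zeros to all of $H^u$. This map is $\F_r$-linear and injective, and its image has distance at least $(n-k+1)^u$.

The physical circuit performs the sweeps for the layers of Lemma~\ref{lem:compile}, in order. In each round it runs a circuit from Lemma~\ref{lem:line} on all $n^{u-1}$ lines in parallel, with disjoint work dits that are reused in the next round.
\begin{itemize}
\item The fault-tolerant gadget uses the decoding circuits.
\item The fault-detecting gadget uses the checking circuits with $D=3k$. It begins with one extra \emph{test sweep}, which is the sweep for the identity layer, checked with $D=k$.
\end{itemize}
The space is at most $n^4M$ and $2\kappa M$, respectively. There are at most $5u(q+2)\bar T$ sweeps, each taking time $un^4$. As $u\le n/6$ and $q<rn$, the total time is at most $n^8\bar T$. Every part of the construction takes polynomial time.

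\subsection{Error Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
It remains to verify Definition~\ref{def:gadget}. Condition (i) follows from Lemmas~\ref{lem:sweep} and~\ref{lem:compile}, since the test sweep leaves every $\hat x$ unchanged in every round.

Fix a $\lambda$-noisy run that does not raise the alarm. In a given round, call a line \emph{spoiled} if a dit of its circuit is overwritten during the round, or if one of its detectors is nonzero. A round has $n^4$ timesteps, and at most one of them has detectors. So at most $(n^4+1)\lambda$ lines are spoiled, and their union has density less than
\[
b:=\frac{2n^5\lambda}{M}\le\frac{2\tau^{2u}}{n^5}.
\]

\begin{claim}
\label{claim:sweep}
If the sweep for a layer $\Lambda$ starts within distance $\tau^u/2$ of $\hat x$, then it ends at distance less than $2u\tau^{-u}b$ from $\widehat{\Lambda(x)}$. Moreover, $2u\tau^{-u}b\le\tau^u/2$.
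\end{claim}
\begin{proof}
Number the directions in the order in which they are swept. Compare our run with the noiseless sweep on $\hat x$, and let $E_i$ be the set of points where they differ after $i$ rounds. Let $B_i$ be the union of the lines spoiled in round $i$.

Consider a line that is unspoiled in round $i$ and has fewer than $\tau n$ points in $E_{i-1}$. By Lemma~\ref{lem:sweep}, its noiseless content is some $c\in\RS_{3k}$. If we decode, then $\tau n=(n-3k)/2$, so the line's output is correct. If we check, then the actual content passed its check and so lies in $\RS_{3k}$. It differs from $c$ in fewer than $\tau n=n-3k$ positions, so it equals $c$, and again the output is correct. In both cases the line misses $E_i$. Lemma~\ref{lem:avg} therefore gives $\mu(E_u)<2u\tau^{-u}b$. This is at most $4u\tau^u/n^5\le\tau^u/2$.
\end{proof}

Suppose that the input is within distance $\tau^u/2$ of $\hat x$, for some $x\in\F_q^{H^u}$. Then Claim~\ref{claim:sweep} applies to every sweep in turn. By Lemma~\ref{lem:compile}, the number of dits in which the output differs from $\Enc_{\Kout}(\bar\cR(\pi(x|_{\Kin})))$ is less than
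\[
\kappa M\cdot2u\tau^{-u}b=4u\kappa n^5\tau^{-u}\lambda\le\lout.
\]
This proves (ii), because fewer than $\lin$ wrong dits make fewer than $\tau^uM/2$ wrong symbols. Together with the next claim it also proves (iii), with $x'=\pi(x|_{\Kin})$.

\begin{claim}
In the fault-detecting gadget, the input $y$ of our run is within distance $\tau^u/2$ of $\RS_k^{\otimes u}$.
\end{claim}
\begin{proof}
Let $U$ be the union of all lines spoiled during the test sweep, so $\mu(U)<ub$. In a round of this sweep, an unspoiled line lies in $\RS_k$ and is left unchanged. Hence the array agrees with $y$ outside $U$ at the start of every round. An $i$-line that misses $U$ thus still carries $y$ when it is checked, and it passes. At most an $n\mu(U)$ fraction of the $i$-lines meet $U$. Since $u\le k\le n/6$,
\[
\beta(y)\le u\cdot n\cdot ub\le\frac{2u^2\tau^{2u}}{n^4}\le\frac{\tau^{2u}}{6k},
\]
and Lemma~\ref{lem:test} applies.
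\end{proof}
This completes the proof of the theorem.
\end{proof}

\section{Instantiation}
\label{sec:inst}

We now choose the parameters. In this section $L=\log|\bar N|$.

\begin{theorem}[Main result]
\label{thm:main}
Fix a prime power $r$ and $0<\epsilon<1/8$, and let $\bar N$ be a sufficiently large set. For each column below, there are an integer $M$ and linear encodings $\Enc_K$ of $\F_r^K$, for $K\subseteq\bar N$, with the following property. Every circuit $\bar\cR$ on $\bar N$ using time $\bar T\ge1$ has a gadget of the stated type, with respect to $\Enc_{\Kin}$ and $\Enc_{\Kout}$, that meets the stated bounds.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|c|c}
 & (1) Mending fault-detecting & (2) Fault-tolerant\\\hline
$M$ lies in & $[\,|\bar N|^{1+\epsilon},\,|\bar N|^{1+4\epsilon}\,]$ & $[\,|\bar N|,\,2^{12L^{2/3}}|\bar N|\,]$\\
code length at most & $M(\log L)/\epsilon$ & $LM$\\
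code distance at least & $M/2$ & $M/2$\\
$\lin$ & $M/4$ & $M/2^{8L^{1/3}}$\\
any $\lambda>0$ up to & $M/L^{16/\epsilon}$ & $M/2^{32L^{2/3}}$\\
$\lout$ & $L^{16/\epsilon}\lambda$ & $2^{8L^{2/3}}\lambda$\\
space at most & $L^2M$ & $2^{2L^{2/3}}M$\\
time at most & $L^{8/\epsilon}\bar T$ & $2^{4L^{2/3}}\bar T$
\end{tabular}
\end{center}
(3) Likewise, there is a fault-tolerant gadget with space $2^{O(\sqrt L)}|\bar N|$, time $2^{O(\sqrt L)}\bar T$, and $\lin\ge\lout\ge\lambda\ge|\bar N|/2^{O(\sqrt L)}$.

All three gadgets can be constructed in time polynomial in $|\bar N|$ and $\bar T$.
\end{theorem}

Columns (1) and (2) imply the two parts of \cite[Theorem~5.1]{ABGNV26}. That statement differs only in asking for less: its distances are $M/2^{32}$ and $M/2^{2L^{1/3}}$, and in the first part it has $\lin=M/2^{32}$ and the exponent $16\eta/\epsilon$, for a constant $\eta>1$, in place of $16/\epsilon$. Theorem~\ref{thm:informal} follows from (3), and from (1) applied with $\epsilon/16$ and with $\lambda$ a quarter of its largest value.

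\begin{proof}
We apply Theorem~\ref{thm:scheme} with $k=3\lceil|\bar N|^{1/u}\rceil$, so that $3^u|\bar N|\le k^u\le6^u|\bar N|$. In each case below, \eqref{eq:params} holds once $L$ is large.

For (1) and (2), take $n=6uk$. Then $(18u)^u|\bar N|\le M\le(36u)^u|\bar N|$. By Bernoulli's inequality, $(1-3k/n)^u\ge1/2$ and the distance is at least $(1-k/n)^uM\ge5M/6$.

\emph{(1)} Take $u=\lceil2\epsilon L/\log L\rceil$. Then $u\log u=(2\epsilon+o(1))L$, so $M=|\bar N|^{1+2\epsilon+o(1)}$. Also $k=L^{1/(2\epsilon)+o(1)}$, and since $\epsilon<1/8$ we get $n\le L^{3/(4\epsilon)}$. Hence $\kappa\le\log n+1\le(\log L)/\epsilon$, which gives the bounds on length and space. As $\tau^u\ge1/2$, the remaining entries follow from
\[
\tau^u/2\ge1/4,\qquad\tau^{-2u}n^{10}\le L^{16/\epsilon},\qquad\tau^{-u}n^7\le L^{16/\epsilon},\qquad n^8\le L^{8/\epsilon}.
\]

\emph{(2)} Take $u=\lceil4L^{1/3}\rceil$. Then $M=2^{o(L^{2/3})}|\bar N|$ and $n=2^{(1/4+o(1))L^{2/3}}$, so $\kappa\le L$. Now $\tau^u\ge2^{-u-1}$, and the remaining entries follow from
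\[
\tau^u/2\ge2^{-8L^{1/3}},\qquad\tau^{-u}n^7\le\tau^{-2u}n^{10}\le2^{3L^{2/3}},\qquad n^4\le2^{2L^{2/3}},\qquad n^8\le2^{4L^{2/3}}.
\]

\emph{(3)} Take $u=\lceil\sqrt L\rceil$ and $n=6k$, so that $\tau=1/4$. Then $n$, $\tau^{-u}$ and $M/|\bar N|\le36^u$ are all $2^{O(\sqrt L)}$. With $\lambda=\tau^{2u}M/n^{10}$ we have $\lout=\tau^uM/n^3\le\lin$.
\end{proof}

\section{Probabilistically Checkable Proofs}
\label{sec:pcp}

For completeness, we derive \cite[Theorem~6.2]{ABGNV26} using the reduction given there, which adapts \cite[Appendix~A]{ABN24}. The \emph{size} of a circuit counts its inputs and non-identity gates.

\begin{theorem}
\label{thm:pcp}
Fix $0<\epsilon\le1$ and a set of Boolean gates on $O(1)$ bits. A circuit $\cR$ over these gates, with one output bit and sufficiently large size $s$, can be mapped in polynomial time to a system of $m$ constraints on $\Theta(m)$ Boolean variables. There are at most $s^{1+\epsilon}$ variables, each constraint involves $O(1)$ variables, and each variable occurs in $O(1)$ constraints. Furthermore:
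\begin{enumerate}
\item (Completeness) If $\cR$ outputs $0$ on some input, then the system is satisfiable.
\item (Soundness) Otherwise, every assignment violates at least $m/(\log m)^{O(1/\epsilon)}$ constraints.
\end{enumerate}
\end{theorem}
\begin{proof}
Delete the identity gates of $\cR$. Let $\bar\cR$ take a value for each remaining wire. It outputs the value of the output wire and, for each gate, a bit that is $0$ exactly when the values around that gate are consistent. Each wire touches at most two gates, so $\bar\cR$ can be built with space $\Theta(s)$ and time $O(1)$. It outputs the zero vector on some input if and only if $\cR$ outputs $0$ on some input.

Apply Theorem~\ref{thm:main}(1) to $\bar\cR$ with $r=2$, with $\epsilon/16$ in place of $\epsilon$, and with $\lambda=M/(4L^{256/\epsilon})$, so that $\lout=M/4$. The variables are the entries of a transcript of the resulting gadget. There are at least $M$ of them, and at most $ML^{O(1/\epsilon)}\le s^{1+\epsilon}$. We impose one constraint for each gate, saying that it was applied correctly, and one for each detector and each output dit, saying that it is zero. Each constraint involves between one and six variables, and each variable occurs in between one and four constraints.

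If $\bar\cR(z)=0$, then the noiseless run on the encoding of $z$ satisfies every constraint. Conversely, suppose that an assignment violates fewer than $\lambda/3$ constraints. A gate has at most three outputs, so the assignment is the transcript of a $\lambda$-noisy run. This run does not raise the alarm, and its output has weight less than $M/4$. By the mending property, the encoding of some $\bar\cR(z)$ has weight less than $M/4+\lout=M/2$. This is below the distance, so $\bar\cR(z)=0$. Finally, $\lambda/3\ge m/(\log m)^{O(1/\epsilon)}$.
\end{proof}

\end{document}
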